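\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\Qc{\mathcal Q}
\newcommand\Bc{\mathcal B}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title{Kolmogorov widths of skew octahedra\\ in the uniform norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Qc^N_d$ be the absolutely convex hull of the indicators of the boxes
$[1,y_1]\times\dots\times[1,y_d]$ in the grid $\{1,\ldots,N\}^d$. We determine
the order of its widths whenever the grid has size polynomial in $n$:
$$
d_n(\Qc^N_d,\ell_\infty)\asymp n^{-1/2}\log^d(N^d/n),\quad 2n\le N^d\le n^\kappa.
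$$
Thus the extra factor $\log^{1/2}N$ in the known upper bound is unnecessary. In
particular, for polynomially small $\eps$ the $\eps$-rank of the triangular
matrix of ones has order $\eps^{-2}\log^2N$. The approximation is explicit and
nonnegative. We also show that for $\eps=1/3$ the least size of a nonnegative
approximate factorization is $\log^{3+o(1)}N$.
\end{abstract}

\section{Introduction}

For a subset $K$ of a normed space $X$, the Kolmogorov width is
$$
d_n(K,X):=\inf_{\dim V\le n}\;\sup_{x\in K}\;\inf_{v\in V}\|x-v\|_X,
$$
where $V$ runs over linear subspaces of $X$. If $K$ is the absolutely convex hull
of the columns of a matrix $G$, then
$$
d_n(K,\ell_\infty)=\min_{\rank M\le n}\|G-M\|_\infty,\qquad
\|G\|_\infty:=\max_{x,y}|G(x,y)|.
$$
The least $n$ for which this quantity is at most $\eps$ is the approximate rank
$\rank_\eps G$. We write $\rank^+_\eps G$ if $M$ is required to be a sum of $n$
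nonnegative matrices of rank one. Below, $\log$ is the binary logarithm.

The identity matrix corresponds to the octahedron $B_1^N$. It is classical that
$d_n(B_1^N,\ell_\infty^N)\asymp n^{-1/2}$ for $2n\le N\le n^\kappa$, with $\kappa$
fixed (B.S.~Kashin, K.~H\"ollig; see~\cite{Hollig} and~\cite{LGM}, Chapter~14).
For larger $N$ the order is in general unknown, see~\cite{Alon}.

The next basic example is the triangular, or greater-than, matrix
$$
Q_N(x,y):=\one\{x\le y\},\qquad 1\le x,y\le N.
$$
Its columns are the discrete step functions. Their absolutely convex hull
$\Qc^N_1$, the skew octahedron, is the discrete counterpart of the class of
functions of bounded variation. The columns of the tensor power $Q_N^{\otimes d}$
are the indicators of boxes with a corner at $(1,\ldots,1)$; we denote their
absolutely convex hull by $\Qc^N_d$. The approximation of steps and boxes was
studied by B.S.~Kashin, Yu.V.~Malykhin and K.S.~Ryutin~\cite{KMR}.

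The standard upper bound combines the Johnson--Lindenstrauss lemma with the
factorization norm $\gamma_2(Q_N)\asymp\log N$, see~\cite{LS,ALSV}. It reads
\begin{equation}\label{JL}
d_n(\Qc^N_d,\ell_\infty)\ll n^{-1/2}\log^{d+1/2}N.
\end{equation}
The known lower bounds have a smaller power of the logarithm. For constant error,
\begin{equation}\label{const}
c\log^2N\le\rank_{1/3}Q_N\le C\log^3N,
\end{equation}
see~\cite{ALSV,KMR}. In the polynomial range $n^{1+\delta}\le N\le n^\kappa$,
Malykhin's theorem $d_n(W^1_1,L_q)\asymp n^{-1/2}\log n$, $2<q<\infty$
(see~\cite{Mal}), together with~(\ref{JL}), gives
$$
n^{-1/2}\log n\ll d_n(\Qc^N_1,\ell_\infty)\ll n^{-1/2}\log^{3/2}n.
$$
One can also split a step into dyadic intervals and treat each dyadic level by an
algebraic code, as is done for data streams~\cite{GM,NNW}. This gives the same
exponent $3/2$. As far as we know, the gap has not been closed for any $d$. We
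close it in the whole polynomial range.

\begin{theorem}\label{th_main}
For any $d\in\mathbb N$ and $\kappa\ge1$ there are $c,C>0$ such that
$$
c\,n^{-1/2}\log^d(N^d/n)\le d_n(\Qc^N_d,\ell_\infty)\le C\,n^{-1/2}\log^d(N^d/n)
$$
whenever $2n\le N^d\le n^\kappa$.
\end{theorem}

The new part is the upper bound. The lower bound follows from a standard trace
norm argument, which we include. Theorem~\ref{th_main} does not settle the
constant error problem~(\ref{const}), where $N$ is far beyond the polynomial
range.

The upper bound comes from a statement about sums of ``equality'' matrices that
have a common coarse part.

\begin{theorem}\label{th_code}
Let $p$ be a prime, let $k,m\in\mathbb N$ with $m\le p$, and let $\Bc$ be a set
with $|\Bc|\le p^k$. Let $X$ and $Y$ be finite sets. Suppose that every
$z\in X\sqcup Y$ has a cell $b(z)\in\Bc$ and labels
$a_1(z),\ldots,a_m(z)\in\F_p$, and that every $y\in Y$ has a set
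$S(y)\subset\{1,\ldots,m\}$. Put
$$
G(x,y):=\sum_{s\in S(y)}\one\{b(x)=b(y),\;a_s(x)=a_s(y)\}.
$$
Then there is a sum $M$ of at most $p^4$ nonnegative matrices of rank one such that
$$
0\le M(x,y)-G(x,y)\le 2k^2m/p^2\quad\mbox{for all }x\in X,\ y\in Y.
$$
\end{theorem}

For $m=1$ this is a form of the Reed--Solomon construction of incoherent
vectors~\cite{KS,Hollig,NNW}. What matters here is the linear dependence on $m$.
If the rank $n$ is divided among $m$ terms, each term is approximated with an
error of order $(m/n)^{1/2}$, and these errors add up to $m^{3/2}n^{-1/2}$. We make
all the terms use different positions of one codeword. Then at any given entry at
most $k$ terms produce an error.

We list three consequences of Theorem~\ref{th_main}. First, for fixed $d$ and
$\delta>0$,
\begin{equation}\label{rank}
\rank_\eps Q_N^{\otimes d}\asymp\eps^{-2}\log^{2d}N,\qquad
N^{-d/2+\delta}\le\eps\le N^{-\delta}.
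\end{equation}
Indeed, if $n\asymp\eps^{-2}\log^{2d}N$ and $N$ is large, then
$N^\delta\le n\le N^{d-\delta}$, so $\log(N^d/n)\asymp\log N$. The matrices that
we construct are sums of nonnegative terms, so~(\ref{rank}) holds for
$\rank^+_\eps$ as well.

Second, (\ref{rank}) is the optimal size of a deterministic linear sketch for range
counting (for $d=1$, for rank and quantile queries). Suppose that $n$ linear
measurements of $z\in\R^{N^d}$ determine the sums of $z$ over all our boxes up to
$\eps\|z\|_1$. Then these sums are at most $\eps\|z\|_1$ in modulus on the kernel
of the measurements. By the Hahn--Banach theorem,
$\rank_\eps Q_N^{\otimes d}\le n$. Conversely, an approximation of rank $n$ gives
such measurements.

Third, let $\mathcal M_\Lambda$ be the class of nonincreasing $\Lambda$-Lipschitz
functions $[0,1]\to[0,1]$. Then
$$
d_n(\mathcal M_\Lambda,C[0,1])\asymp n^{-1/2}\log n,\qquad
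n^{1+\delta}\le\Lambda\le n^\kappa.
$$
For the lower bound, restrict the functions to a uniform grid of
$\lfloor\Lambda\rfloor$ points. For the upper bound, interpolate linearly on a grid
of step at most $1/(n\Lambda)$.

For nonnegative factorizations we can also find the exponent at constant error.
It differs from the one in~(\ref{rank}), so our construction cannot be extended to
constant $\eps$.

\begin{theorem}\label{th_plus}
There are absolute constants $c,C>0$ such that for all large $N$
$$
c\,\frac{\log^3N}{(\log\log N)^3}\le\rank^+_{1/3}Q_N\le C\log^3N.
$$
\end{theorem}

\section{Proofs}

We begin with Theorem~\ref{th_code}, deduce Theorem~\ref{th_main} from it, and
finish with Theorem~\ref{th_plus}.

\begin{proof}[Proof of Theorem~\ref{th_code}]
There are $p^k$ polynomials over $\F_p$ of degree at most $k$ with zero constant
term. Assign distinct such polynomials $P_b$ to the cells $b\in\Bc$. For $b\ne b'$
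the difference $P_b-P_{b'}$ is a nonconstant polynomial, so
\begin{equation}\label{roots}
\#\{u\in\F_p\colon P_b(u)-P_{b'}(u)=a\}\le k\quad\mbox{for every }a\in\F_p.
\end{equation}
Put $h:=\lfloor p/m\rfloor\ge p/(2m)$ and choose disjoint sets
$T_1,\ldots,T_m\subset\F_p$ of size $h$. Define
$$
E_s(b,a):=\{(t,\,P_b(t),\,u,\,P_b(u)+a)\colon t\in T_s,\ u\in\F_p\}\subset\F_p^4.
$$
Each of these sets has $hp$ points. Sets with different $s$ are disjoint, because
the first coordinate lies in $T_s$.

Let $U(x)$ be the union of the sets $E_s(b(x),a_s(x))$ over $1\le s\le m$. Let
$V(y)$ be the union of the sets $E_s(b(y),a_s(y))$ over $s\in S(y)$. Put
$$
M(x,y):=\frac{|U(x)\cap V(y)|}{hp}
=\frac1{hp}\sum_{w\in\F_p^4}\one\{w\in U(x)\}\,\one\{w\in V(y)\}.
$$
This is a sum of $p^4$ nonnegative matrices of rank at most one, and
$$
M(x,y)=\frac1{hp}\sum_{s\in S(y)}|E_s(b(x),a_s(x))\cap E_s(b(y),a_s(y))|.
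$$

Let $b(x)=b(y)$. The two sets in the $s$-th term coincide if $a_s(x)=a_s(y)$ and
are disjoint otherwise. Hence $M(x,y)=G(x,y)$.

Let $b(x)\ne b(y)$, so that $G(x,y)=0$. Write $P:=P_{b(x)}-P_{b(y)}$.
By~(\ref{roots}) the $s$-th term is
$$
\#\{t\in T_s\colon P(t)=0\}\cdot\#\{u\in\F_p\colon P(u)=a_s(y)-a_s(x)\}
\le k\,\#\{t\in T_s\colon P(t)=0\}.
$$
The polynomial $P$ does not depend on $s$, and the sets $T_s$ are disjoint. So the
sum over $s$ is at most $k^2$, and $0\le M(x,y)\le k^2/(hp)\le 2k^2m/p^2$.
\end{proof}

For both lower bounds we need the Hilbert matrix, the usual test matrix for
triangular truncation (cf.~\cite{KP}). We write
$\langle A,B\rangle:=\sum_{x,y}A(x,y)B(x,y)$. The operator, Frobenius and trace
norms are denoted by $\|\cdot\|_{\mathrm{op}}$, $\|\cdot\|_F$ and $\|\cdot\|_*$.
Recall that
$$
|\langle A,B\rangle|\le\|A\|_{\mathrm{op}}\|B\|_*,\qquad
\|B\|_*\le(\rank B)^{1/2}\|B\|_F.
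$$

\begin{lemma}\label{lem_H}
Let $H_m(x,y):=(y-x+\frac12)^{-1}$ for $1\le x,y\le m$, and let
$\lambda_m:=m^{-1}\langle H_m,Q_m\rangle$. Then
$$
\|H_m\|_{\mathrm{op}}\le\pi,\qquad \sum_{x,y}|H_m(x,y)|\le 2m\lambda_m,\qquad
\lambda_m\ge\tfrac12\ln m.
$$
\end{lemma}

\begin{proof}
The numbers $(j+\frac12)^{-1}$, $j\in\mathbb Z$, are the Fourier coefficients of
the function $i\pi e^{-i\theta/2}$ on $(0,2\pi)$, whose modulus is $\pi$. This gives
the first bound. The entries of $H_m$ with $x\le y$ sum to
$$
m\lambda_m=\sum_{j=0}^{m-1}\frac{m-j}{j+1/2}.
$$
The moduli of the other entries sum to
$\sum_{j=0}^{m-2}(m-j-1)/(j+\frac12)\le m\lambda_m$. Finally, with
$J=\lfloor m/2\rfloor$,
$$
\lambda_m\ge\frac12\sum_{j=0}^J\frac1{j+1/2}\ge\frac12\ln(2J+3)\ge\frac12\ln m.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Put $D:=\log(N^d/n)\ge1$.

\textbf{Dyadic decomposition.}
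Choose $L$ with $N<2^L\le2N$. Since $x\le y$ is the same as $x-1<y$, the matrix
$Q_N^{\otimes d}$ is a submatrix of
$$
G(x,y):=\prod_{i=1}^d\one\{x_i<y_i\},\qquad x,y\in\Omega:=\{0,\ldots,2^L-1\}^d.
$$
For integers $0\le y<2^L$ and $0\le s<L$, consider the dyadic interval of length
$2^{s+1}$ that contains $y$. Let $I_s(y)$ be its left half if $y$ lies in its right
half, and let $I_s(y)=\varnothing$ otherwise. By the binary expansion of $y$, the
set $\{0,\ldots,y-1\}$ is the disjoint union of the sets $I_s(y)$.

For $y\in\Omega$ and a shape $s\in\{0,\ldots,L-1\}^d$ put
$I_s(y):=\prod_iI_{s_i}(y_i)$. This set is either empty or a dyadic box of shape
$s$, that is, a product of dyadic intervals of lengths $2^{s_i}$. We have
\begin{equation}\label{dyadic}
G=\sum_sG_s,\qquad G_s(x,y):=\one\{x\in I_s(y)\}.
\end{equation}
Also, $I_s(y)$ is contained in the dyadic box with sides $2^{s_i+1}$ that
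contains $y$.

\textbf{Upper bound.}
Let $K:=\lceil20\kappa\rceil$. We may assume that $n\ge(32K^d)^5$, since for
smaller $n$ the trivial bound $d_n\le1$ is enough.

We keep the large boxes without any error. There are $2^{dL-|s|}$ dyadic boxes of
shape $s$, where $|s|=s_1+\dots+s_d$. So $G_s$ is a sum of that many nonnegative
matrices of rank at most one. Put
$$
t:=\lceil2D\rceil+6d+2\le(6d+5)D,\qquad t_0:=\min(t,L).
$$
Every shape outside the cube $\{0,\ldots,t_0-1\}^d$ has $|s|\ge t$. Since
$2^{dL}\le2^{d+D}n$, the number of rank one terms needed for all these shapes is
at most
$$
2^{dL}\sum_{|s|\ge t}2^{-|s|}\le2^{dL-t/2}\Bigl(\sum_{j\ge0}2^{-j/2}\Bigr)^d
\le8^d\,2^{D-t/2}\,n\le n/2.
$$

For the shapes inside the cube we use Theorem~\ref{th_code}. By Bertrand's
postulate there is a prime $p$ with
$$
\frac12\Bigl(\frac n{2K^d}\Bigr)^{1/4}<p\le\Bigl(\frac n{2K^d}\Bigr)^{1/4}.
$$
Our assumption on $n$ gives $p\ge n^{1/5}\ge2^d$. Put
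$\ell:=\lfloor d^{-1}\log p\rfloor$. Then
$$
\ell\ge\frac{\log n}{10d},\qquad
L\le1+\frac\kappa d\log n\le\frac{2\kappa}d\log n.
$$
Consequently,
\begin{equation}\label{param}
L\le K\ell,\qquad 2^{d\ell}\le p,\qquad |\Omega|=2^{dL}\le n^{2\kappa}\le p^K.
\end{equation}

Split $\{0,\ldots,t_0-1\}$ into at most $K$ runs of at most $\ell$ consecutive
integers. This splits the cube into at most $K^d$ parts of the form
$$
S=\prod_{i=1}^d\{\alpha_i,\ldots,\beta_i-1\},\qquad
\beta_i-\alpha_i\le\ell,\quad\beta_i\le L.
$$
Fix one part $S$. It contains at most $\ell^d\le2^{d\ell}\le p$ shapes. Take as
cells the dyadic boxes with sides $2^{\beta_i}$. By~(\ref{param}) there are at most
$p^K$ cells, and for $s\in S$ each cell contains at most $2^{d\ell}\le p$ dyadic
boxes of shape $s$. Inside each cell, give these boxes distinct labels from $\F_p$.

For a row $x$, let $b(x)$ be the cell of $x$, and let $a_s(x)$ be the label of the
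box of shape $s$ that contains $x$. For a column $y$, let $b(y)$ be the cell of
$y$, and let $S(y):=\{s\in S\colon I_s(y)\ne\varnothing\}$. For $s\in S(y)$ let
$a_s(y)$ be the label of $I_s(y)$; the remaining labels of $y$ are arbitrary.
Since $s_i+1\le\beta_i$, the box $I_s(y)$ lies in the cell $b(y)$. Therefore
$$
\sum_{s\in S}G_s(x,y)=\sum_{s\in S(y)}\one\{b(x)=b(y),\;a_s(x)=a_s(y)\}.
$$
Theorem~\ref{th_code}, with $k=K$ and $m=|S|$, approximates this matrix by $p^4$
nonnegative terms with error at most $2K^2|S|/p^2$.

Now sum over the parts $S$. We use at most $K^dp^4\le n/2$ terms, and the sizes
$|S|$ add up to $t_0^d$. Together with the large boxes this gives a matrix $M$ of
rank at most $n$ with
\begin{equation}\label{upper}
\|G-M\|_\infty\le\frac{2K^2t^d}{p^2}\le12\,K^{2+d/2}(6d+5)^d\,n^{-1/2}D^d.
\end{equation}

\textbf{Lower bound.}
We show that
\begin{equation}\label{lower}
d_n(\Qc^N_d,\ell_\infty)\ge c_d\min(1,n^{-1/2}D^d)\quad\mbox{whenever }N^d\ge2n.
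\end{equation}
This is enough, because $n^{-1/2}D^d$ is bounded in terms of $d$ and $\kappa$ when
$N^d\le n^\kappa$. Let $\rank M\le n$ and $\eps:=\|Q_N^{\otimes d}-M\|_\infty$.

Take integers $r,m\ge1$ with $rm\le N$ and pass to the submatrix
$Q_{rm}^{\otimes d}$. Divide $\{1,\ldots,rm\}$ into $r$ consecutive blocks of length
$m$. From each row of $Q_{rm}$ subtract the first row of the next block, if there is
a next block. The result is block diagonal, with $r$ blocks $Q_m$. Apply this row
operation in each of the $d$ coordinates, both to $Q_{rm}^{\otimes d}$ and to the
corresponding submatrix of $M$. After a permutation of indices we get a block
diagonal matrix $\Delta$ with $R:=r^d$ blocks $Q_m^{\otimes d}$, and a matrix $M'$
such that
$$
\rank M'\le n,\qquad\|\Delta-M'\|_\infty\le2^d\eps.
$$

First take $r=N$, $m=1$. Then $\Delta$ is the identity matrix. On a principal
submatrix of order $2n$, the Eckart--Young theorem gives
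$n\le(2n)^2\,4^d\eps^2$. So $\eps\ge2^{-d-1}n^{-1/2}$, which proves~(\ref{lower})
for $D<80d$.

Now let $D\ge80d$. We may assume that $\eps\le4^{-d}/2$. Take
$r=\lceil n^{1/d}\rceil$ and $m=\lfloor N/r\rfloor$. Then $R\ge n$ and
$m\ge2^{D/d-2}\ge2^{D/(2d)}$. By Lemma~\ref{lem_H},
$$
\lambda:=\lambda_m\ge D/(6d)\ge4\pi.
$$
Let $W$ be the block diagonal matrix with $R$ blocks $H_m^{\otimes d}$. On the one
hand, Lemma~\ref{lem_H} gives
$$
\langle W,M'\rangle\ge R(m\lambda)^d-2^d\eps\,R(2m\lambda)^d
\ge\tfrac12R\,m^d\lambda^d.
$$
On the other hand, $\|W\|_{\mathrm{op}}\le\pi^d$ and
$\|\Delta\|_F\le R^{1/2}m^d$, so
$$
\langle W,M'\rangle\le\pi^d\sqrt n\,\|M'\|_F
\le\pi^d\sqrt n\,(R^{1/2}m^d+2^d\eps R\,m^d).
$$
Dividing by $Rm^d$ and using $R\ge n$, we obtain
$\frac12\lambda^d\le\pi^d+(2\pi)^d\sqrt n\,\eps$. Since
$\pi^d\le\frac14\lambda^d$, it follows that
$\eps\ge\frac14(2\pi)^{-d}\lambda^dn^{-1/2}$. This proves~(\ref{lower}).
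\end{proof}

\begin{remark}
In~(\ref{upper}) the exponent $\kappa$ may depend on $n$, as long as
$n\ge(32K^d)^5$. Hence the bound~(\ref{JL}) is not sharp in a superpolynomial range
either, namely for $\log N\le(\log n)^{1+\delta}$ with fixed $\delta<1/(d+3)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th_plus}]
\textbf{Upper bound.}
This is the dyadic Count-Min sketch~\cite{CM}. We use~(\ref{dyadic}) with $d=1$.
Put $J:=12L$. For every $j\le J$ and $s<L$, give each dyadic interval of length
$2^s$ an independent, uniformly random colour out of $12L$ colours. Let
$J\cdot M(x,y)$ be the number of pairs $(j,s)$ for which $I_s(y)$ is nonempty and
has the same colour as the dyadic interval of length $2^s$ that contains $x$. Then
$M$ is a sum of $144L^3$ nonnegative matrices of rank at most one. The number
$J(M(x,y)-G(x,y))$ is binomial with mean at most $L$. By Chernoff's inequality it
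exceeds $J/3=4L$ with probability at most $(e/4)^{4L}<4^{-L}$. There are $4^L$
entries, so $\|G-M\|_\infty\le1/3$ for some colouring.

\textbf{Lower bound.}
Let $M(x,y)=\sum_{r=1}^nf_r(x)g_r(y)$ with $f_r,g_r\ge0$ and
$\|Q_N-M\|_\infty\le1/3$. In particular, $M\le4/3$. We may assume that
$n\le\log^3N$. Put
$$
k:=\lfloor c_0\log N/(\log\log N)^3\rfloor,
$$
where $c_0$ is a small absolute constant; $k\ge6$ for large $N$. We shall pass to a
large principal submatrix on which almost all the terms $f_rg_r$ are small. The
halving step below is in the spirit of the protocol of M.~Yannakakis~\cite{Yan}
for cliques and independent sets.

For a nonempty set $X\subset\{1,\ldots,N\}$ put
$$
w_r(X):=\max_Xf_r\cdot\max_Xg_r\le4/3.
$$
Call $r$ \textit{heavy} for $X$ if $w_r(X)>6/k$. Let $h(X)$ be the number of heavy
indices, and let
$$
\Phi(X):=\sum_{r\ \mathrm{heavy}}\lceil\log(kw_r(X)/6)\rceil,\qquad
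\mbox{so that }h(X)\le\Phi(X)\le h(X)\log k.
$$
When $X$ shrinks, no term of this sum grows. If $w_r$ drops at least by half for a
heavy $r$, then the sum loses at least one on the term with this index.

We claim that if $h:=h(X)\ge2k$, then there is $X'\subset X$ with
\begin{equation}\label{step}
|X'|\ge(2n)^{-k}|X|,\qquad\Phi(X')\le\Phi(X)-h/4.
\end{equation}
Suppose not. Let $F_r:=\max_Xf_r$ and $\Gamma_r:=\max_Xg_r$. For $j=0,\ldots,k$ we
construct distinct heavy indices $r_1,\ldots,r_j$ and sets $A_j,B_j\subset X$ of size
at least $(2n)^{-j}|X|$ such that
$$
f_{r_i}>F_{r_i}/2\ \mbox{ on }A_j,\qquad g_{r_i}>\Gamma_{r_i}/2\ \mbox{ on }B_j,
\qquad i\le j.
$$
Start with $A_0=B_0=X$, and let $j<k$. Call a heavy index $r$ \textit{rare} for
$A_j$ if $f_r>F_r/2$ at fewer than $|A_j|/(2n)$ points of $A_j$. Delete these points
for all rare $r$. At least half of $A_j$ remains, and on the remaining set $w_r$ has
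dropped at least by half for every rare $r$. Since~(\ref{step}) fails, fewer than
$h/4$ indices are rare for $A_j$. The same holds for $B_j$ and the functions $g_r$.
So more than $h/2\ge k$ heavy indices are rare for neither set. Choose a new such
index as $r_{j+1}$, and keep in $A_j$ and $B_j$ the points where the required
inequalities hold. At the end, any $x\in A_k$ and $y\in B_k$ satisfy
$M(x,y)>k\cdot\frac14\cdot\frac6k=\frac32$. This contradiction proves the claim.

Each application of~(\ref{step}) multiplies $\Phi$ by at most $1-1/(4\log k)$.
Initially $\Phi\le n\log k$. So after $O((\log\log N)^2)$ applications we reach a
set $X$ with $h(X)<2k$ and
$$
|X|\ge N\exp(-Ck(\log\log N)^3).
$$
For each index $r$ that is heavy for this $X$, divide $[0,\max_Xf_r]$ into $32k$
equal intervals. By the pigeonhole principle there is $Z\subset X$ with
$|Z|\ge(32k)^{-2k}|X|$ on which each heavy $f_r$ takes values in a single interval.
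If $c_0$ is small enough, then $m:=|Z|\ge\sqrt N$.

Restrict all matrices to $Z\times Z$; then $Q_N$ becomes $Q_m$. Write $M=M_1+M_2$,
where $M_1$ is the sum of the heavy terms. Fix $x_0\in Z$ and put
$M_0(x,y):=M_1(x_0,y)$. We have
$$
\|M_1-M_0\|_\infty\le2k\cdot\frac43\cdot\frac1{32k}=\frac1{12},\qquad
\|M_0\|_*\le\frac43m.
$$
For the other terms we use $\|f_r\|_2^2\le\|f_r\|_1\max_Zf_r$, the same inequality
for $g_r$, and the Cauchy--Schwarz inequality (all norms are taken over $Z$):
\begin{multline*}
\|M_2\|_*\le\sum_{r\ \mathrm{not\ heavy}}\|f_r\|_2\|g_r\|_2
\le\sqrt{\frac6k}\,\sum_{r=1}^n(\|f_r\|_1\|g_r\|_1)^{1/2}\le\\
\le\sqrt{\frac{6n}k}\,\Bigl(\sum_{x,y\in Z}M(x,y)\Bigr)^{1/2}\le m\sqrt{\frac{8n}k}.
\end{multline*}
Finally, $\|Q_m-M_0-M_2\|_\infty\le\frac13+\frac1{12}=\frac5{12}$. By
Lemma~\ref{lem_H},
$$
\frac16m\lambda_m\le\langle H_m,M_0+M_2\rangle
\le\pi m\Bigl(\frac43+\sqrt{\frac{8n}k}\Bigr).
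$$
Since $\lambda_m\ge\frac14\ln N$, we get $n\gg k\log^2N$ for large $N$.
\end{proof}

\section{Future work}

The order of $d_n(\Qc^N_d,\ell_\infty)$ is not determined here when
$\log N/\log n\to\infty$. Theorem~\ref{th_plus} suggests that the right exponent
in~(\ref{const}) is $3$, although Theorem~\ref{th_main} gives the exponent $2$ for
polynomially small errors. Our proof of Theorem~\ref{th_plus} does not apply to
factorizations with signs.

We do not know the best dependence of the constant in Theorem~\ref{th_main}
on~$\kappa$. It would also be interesting to know whether the upper bound can be
attained by subspaces spanned by harmonics.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, ``Perturbed identity matrices have high rank: proof and
applications'', \textit{Combin. Probab. Comput.} \textbf{18} (2009), 3--15.

\bibitem{ALSV} N.~Alon, T.~Lee, A.~Shraibman, S.~Vempala, ``The approximate rank of
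a matrix and its algorithmic applications'', \textit{Proc. STOC 2013}, 675--684.

\bibitem{CM} G.~Cormode, S.~Muthukrishnan, ``An improved data stream summary: the
count-min sketch and its applications'', \textit{J. Algorithms} \textbf{55} (2005),
58--75.

\bibitem{GM} S.~Ganguly, A.~Majumder, ``CR-precis: a deterministic summary
structure for update data streams'', arXiv:cs/0609032.

\bibitem{Hollig} K.~H\"ollig, ``Approximationszahlen von Sobolev-Einbettungen'',
\textit{Math. Ann.} \textbf{242} (1979), 273--281.

\bibitem{KMR} B.S.~Kashin, Yu.V.~Malykhin, K.S.~Ryutin, ``Kolmogorov width and
approximate rank'', \textit{Proc. Steklov Inst. Math.} \textbf{303} (2018),
140--153.

\bibitem{KS} W.H.~Kautz, R.C.~Singleton, ``Nonrandom binary superimposed codes'',
\textit{IEEE Trans. Inform. Theory} \textbf{10} (1964), 363--377.

\bibitem{KP} S.~Kwapie\'n, A.~Pe{\l}czy\'nski, ``The main triangle projection in
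matrix spaces and its applications'', \textit{Studia Math.} \textbf{34} (1970),
43--68.

\bibitem{LS} T.~Lee, A.~Shraibman, ``An approximation algorithm for approximation
rank'', \textit{Proc. CCC 2009}, 351--357.

\bibitem{LGM} G.G.~Lorentz, M.~von~Golitschek, Y.~Makovoz, \textit{Constructive
Approximation: Advanced Problems}, Springer, 1996.

\bibitem{Mal} Yu.~Malykhin, ``Kolmogorov widths of the class $W^1_1$'',
arXiv:2502.06716.

\bibitem{NNW} J.~Nelson, H.L.~Nguyen, D.P.~Woodruff, ``On deterministic sketching
and streaming for sparse recovery and norm estimation'', arXiv:1206.5725.

\bibitem{Yan} M.~Yannakakis, ``Expressing combinatorial optimization problems by
linear programs'', \textit{J. Comput. System Sci.} \textbf{43} (1991), 441--466.

\end{thebibliography}

\end{document}
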